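\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[ruled,linesnumbered]{algorithm2e}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}

\newcommand{\GB}{\textsc{Graph Balancing}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\bz}{\mathbf{z}}

\title{Graph Balancing with Orientation Costs via Stretching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In \GB{} with orientation costs, the edges of a weighted multi-graph must be
oriented so that both the largest weight entering a vertex (the makespan) and
the total cost are small. Schwartz and Yeheskel [ESA 2019] gave a
$(1.75+\gamma,\,1/(2\gamma+0.5))$-approximation for
$3/2-\sqrt{33}/4\le\gamma\le1/4$, using a strengthened relaxation and two
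threshold rules. We give a short, self-contained proof of this theorem. The
algorithm solves the original relaxation of Ebenlendr, Kr\v{c}\'al and Sgall,
stretches every variable away from $1/2$, and computes one Shmoys--Tardos
matching. The same proof gives more: a
$(1.75+\gamma,\,3/(2+4\gamma))$-approximation on the entire range
$0\le\gamma\le1/4$, and in particular a $(1.75,\,1.5)$-approximation.
\end{abstract}

\section{Introduction}\label{sec:intro}

An instance of \GB{} is a multi-graph $G=(V,E)$, possibly with loops, in which
every edge $e$ has a weight $p_e\ge0$. An orientation sends each edge to one of
its endpoints. The \emph{load} of a vertex is the total weight it receives, and
the \emph{makespan} is the largest load. Viewing vertices as machines and edges
as jobs, this is scheduling with at most two eligible machines per job.
Ebenlendr, Kr\v{c}\'al and Sgall~\cite{EKS} approximate the optimal makespan
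within a factor of $1.75$.

As in the \textsc{Generalized Assignment Problem}, one may also pay a cost
$c_{e,u}\ge0$ for sending $e$ to $u$. Let $C(T)$ be the least total cost of an
orientation of makespan at most $T$, with $C(T)=\infty$ if there is none. Given
$T$, an \emph{$(\alpha,\beta)$-approximation} returns an orientation of makespan
at most $\alpha T$ and cost at most $\beta C(T)$, or correctly reports that
$C(T)=\infty$. Shmoys and Tardos~\cite{ST} give a $(2,1)$-approximation, and a
$(11/6,3/2)$-approximation is implicit in Wang and Sitters~\cite{WS}.

The tradeoff between the two objectives was studied by Schwartz and
Yeheskel~\cite{SY}. Their main theorem is a curve that passes through both of
these points and continues down to makespan about $1.814$, where the cost factor
is about $1.593$. Our purpose is to prove that theorem more simply.

\subsection{Our Results}

We analyze a single algorithm with a single parameter.

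\begin{theorem}\label{thm:main}
For every rational $0\le\gamma\le1/4$, \GB{} has a polynomial time
$\bigl(1.75+\gamma,\ \frac{3}{2+4\gamma}\bigr)$-approximation.
\end{theorem}

Both upper bounds that \cite{SY} proves for \GB{} follow at once.

\begin{corollary}[Theorems 1 and 2 of \cite{SY}]\label{cor:SY}
For every $0\le\gamma\le1/4$, \GB{} has a polynomial time
$\bigl(1.75+\gamma,\ \frac{1}{2\gamma+0.5}\bigr)$-approximation and a polynomial
time $\bigl(1.75+\gamma,\ 1+\frac1\gamma\bigr)$-approximation.
\end{corollary}

The first guarantee is the main theorem of \cite{SY}, proved there for
$\gamma\ge 3/2-\sqrt{33}/4\approx0.064$.\footnote{The endpoint is written in
\cite{SY} as $1/12-\epsilon$ with $\epsilon=\sqrt{33}/4-17/12$. This $\epsilon$
is about $0.0195$. The decimal $0.103$ printed next to it is a misprint, as the
proof and the figure there both use the closed form.}
Theorem~\ref{thm:main} has a strictly smaller cost factor for every
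$\gamma<1/4$. To our knowledge it is also the first to attain makespan $1.75T$
with a bounded cost factor. If costs are ignored, the case $\gamma=0$ is a new
proof of the $1.75$ bound of~\cite{EKS}.

\subsection{Our Techniques}

The algorithms of \cite{WS} and \cite{SY} first orient every edge whose
fractional value at an endpoint passes a threshold. The other edges keep their
values and are rounded by the matching of~\cite{ST}. To obtain its main theorem,
\cite{SY} uses two threshold functions, each with its own makespan analysis,
and five cases in all. For makespan below $11/6$ it also adds constraints on
pairs and triples of edges to the relaxation.

We replace the jump at the threshold by a linear map. Each edge receives a
\emph{margin} $m_e$, and the interval $[m_e,1-m_e]$ is stretched onto $[0,1]$.
An edge can then be matched to a vertex $u$ only if the relaxation has placed
the margin on $u$, in addition to a fixed multiple of the stretched value. Thus
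part of the weight of every edge that $u$ receives is paid for in advance. This
allows us to analyze the matching with all weights truncated at a level
$\tau\in[1/3,1/2]$, where it loses only $\tau$. The outcome is one inequality
per vertex, from which the makespan bound follows in two short cases. No
constraints are added to the relaxation, and the only outside tools are linear
programming and minimum cost bipartite matching.

Several ingredients are borrowed. The relaxation is from \cite{EKS} and the
matching is from \cite{ST}. Combining them after rounding the lopsided big edges
is the idea of \cite{WS}, and the use of a second threshold for edges of
intermediate weight appears in \cite{SY}. Passing fractional values through a
function before rounding is a standard device; see, e.g., Goemans and
Williamson~\cite{GW}. Our contribution is the particular stretch and its
analysis.

\subsection{Additional Related Work}

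The factor $2$ for unrelated machines is due to Lenstra, Shmoys and
Tardos~\cite{LST}. Approximating the makespan of \GB{} within a factor below
$1.5$ is NP-hard~\cite{AJMOZ,EKS}. The relaxation we use has integrality gap
$1.75$~\cite{EKS}, so the makespan at $\gamma=0$ cannot be improved with respect
to it. The configuration LP has a slightly smaller gap, by a local search
argument of Jansen and Rohwedder~\cite{JR} that is not known to run in
polynomial time. For costs, \cite{SY} shows that makespan $(1.75+\gamma)T$ can
force a loss arbitrarily close to $1/(0.75+\gamma)$ against the relaxation. We
do not close the gap between this bound and Theorem~\ref{thm:main}.

Recently, Shavit~\cite{Sh1,Sh2} proved that the worst-case ratio of the
Wang--Sitters scheme cannot be brought below $11/6$ by changing its threshold,
or by choosing the best matching. Those results concern matchings built from
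the unstretched values, and so they do not apply to our algorithm.

\medskip\noindent\textbf{Paper Organization:}
Section~\ref{sec:prelim} recalls the relaxation and the Shmoys--Tardos rounding.
Section~\ref{sec:alg} describes the algorithm and proves
Theorem~\ref{thm:main} and Corollary~\ref{cor:SY}.

\section{Preliminaries}\label{sec:prelim}

We scale the weights so that $T=1$. If some $p_e$ exceeds $1$ then
$C(T)=\infty$, so we assume that $p_e\le1$ for all $e$. An edge is \emph{big} if
$p_e>1/2$, and $\delta(u)$ is the set of edges incident to $u$. The relaxation
of \cite{EKS}, with the cost as its objective, has a variable $x_{e,u}\ge0$ for
every edge $e$ and every endpoint $u$ of $e$ (a loop has one variable):
\begin{align*}
(LP)\qquad \min\quad & c(\bx)=\sum_{e\in E}\sum_{u\in e}c_{e,u}x_{e,u}\\
\text{s.t.}\quad
&\sum_{u\in e}x_{e,u}=1 &&\forall e\in E &&\text{(Edge)}\\
&\sum_{e\in\delta(u)}p_ex_{e,u}\le1 &&\forall u\in V &&\text{(Load)}\\
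&\sum_{e\in\delta(u):\ e\text{ big}}x_{e,u}\le1 &&\forall u\in V &&\text{(Star)}
\end{align*}
Every orientation of makespan at most $1$ is a feasible solution. Hence, if $LP$
is infeasible we report that $C(T)=\infty$, and otherwise an optimal solution
$\bx$ satisfies $c(\bx)\le C(T)$.

We need the rounding of Shmoys and Tardos~\cite{ST} in the following form, and
we include its proof. The Load constraints are not among its hypotheses.

\begin{lemma}\label{lem:ST}
Let $\bz\ge0$ satisfy the Edge and Star constraints, let $\tau>0$, and put
$w_e=\min\{p_e,\tau\}$. In polynomial time one can find an orientation of cost
at most $c(\bz)$ in which, for every vertex $u$, the set $A$ of edges sent to
$u$ satisfies:
\begin{enumerate}
\item[(a)] $z_{e,u}>0$ for every $e\in A$;
\item[(b)] $A$ contains at most one big edge;
\item[(c)] $\sum_{e\in A}w_e\le\tau+\sum_{e\in\delta(u)}w_ez_{e,u}$.
\end{enumerate}
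\end{lemma}

\begin{proof}
For each vertex $u$, list the edges of $\delta(u)$ from heaviest to lightest and
give them consecutive intervals of lengths $z_{e,u}$, starting at $0$. The
\emph{slots} of $u$ are the intervals $[0,1),[1,2),\dots$. Join $e$ to a slot of
$u$, at cost $c_{e,u}$, if its interval overlaps that slot in positive length.
The overlap lengths form a fractional matching of cost $c(\bz)$ that covers each
$e\in E$ exactly once and each slot at most once. The bipartite matching polytope
is integral, so a minimum cost matching covering $E$ exists and costs at most
$c(\bz)$. Send each edge to the owner of its slot.

Property (a) is immediate. By the Star constraint, the big edges at $u$ overlap
only the first slot, which gives (b). For (c), an edge matched to the first slot
has $w_e\le\tau$. If $e$ is matched to a later slot, then the preceding slot is
completely filled by edges $f$ with $w_f\ge w_e$. So $w_e$ is at most the sum of
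the values $w_f$, each multiplied by the overlap of $f$ with that preceding slot.
Summing over the slots gives (c).
\end{proof}

\section{The Stretching Framework and Graph Balancing}\label{sec:alg}

Fix a rational $\tau\in[1/3,1/2]$ and let $w_e=\min\{p_e,\tau\}$. Call an edge
\emph{light} if $p_e\le\tau$ and \emph{medium} if $\tau<p_e\le1/2$. The margin
of an edge is
\[
m_e=\begin{cases}
0 & \text{if $e$ is light,}\\
(p_e-\tau)/(2p_e) & \text{if $e$ is medium,}\\
1-2\tau & \text{if $e$ is big.}
\end{cases}
\]
In all three cases $0\le m_e\le1-2\tau\le1/3$.

\medskip
\begin{algorithm}[H]\label{alg:stretch}
\caption{Stretch-and-Match$(G,\mathbf{p},\mathbf{c},\tau)$}
Compute an optimal solution $\bx$ of $LP$.\\
For every $e$ and $u\in e$, let $z_{e,u}$ be the point of $[0,1]$ nearest to
$\dfrac{x_{e,u}-m_e}{1-2m_e}$.\\
Return the orientation that Lemma~\ref{lem:ST} produces from $\bz$.
\end{algorithm}
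\medskip

The next observation shows that the last step is legitimate, and records all
that we use about the stretch.

\begin{observation}\label{obs:stretch}
The vector $\bz$ satisfies the Edge and Star constraints. Moreover,
\begin{align}
x_{e,u}&\ge m_e+(1-2m_e)z_{e,u} &&\text{whenever } z_{e,u}>0,\label{eq:margin}\\
x_{e,u}&\ge 2\tau z_{e,u} &&\text{for all $e$ and $u\in e$.}\label{eq:ratio}
\end{align}
\end{observation}

\begin{proof}
If $z_{e,u}>0$ then $z_{e,u}\le(x_{e,u}-m_e)/(1-2m_e)$, which is
\eqref{eq:margin}. The right side of \eqref{eq:margin} is at least
$(1-m_e)z_{e,u}\ge2\tau z_{e,u}$. This gives \eqref{eq:ratio}, which is trivial
when $z_{e,u}=0$.

A loop has $x_{e,u}=z_{e,u}=1$. For any other edge, the two quotients in Step~2
sum to $1$, so either both lie in $[0,1]$ or they are moved to $0$ and $1$. Thus
the Edge constraints hold. The Star constraint at $u$ is clear unless the set
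$B$ of big edges with $z_{e,u}>0$ has at least two members. These share the
margin $m=1-2\tau$, so \eqref{eq:margin} gives
$1\ge\sum_{e\in B}x_{e,u}\ge2m+(1-2m)\sum_{e\in B}z_{e,u}$, that is,
$\sum_{e\in B}z_{e,u}\le1$.
\end{proof}

\noindent\textbf{Makespan:}
Fix a vertex $u$, let $A$ be the set of edges it receives, and abbreviate
$x_e=x_{e,u}$ and $z_e=z_{e,u}$. Define the \emph{charge} of $e\in A$ as
\[
g_e=p_ex_e+w_e(1-z_e).
\]
The total charge is small, and each charge covers most of the weight of its edge.

\begin{lemma}\label{lem:charge}
We have $\sum_{e\in A}g_e\le1+\tau$, and every $e\in A$ satisfies
\[
g_e\ge\begin{cases}
p_e & \text{if $e$ is light,}\\
(p_e+\tau)/2 & \text{if $e$ is medium,}\\
(1-\tau)p_e & \text{if $e$ is big.}
\end{cases}
\]
\end{lemma}

\begin{proof}
For $e\in\delta(u)$ let $s_e=p_ex_e-w_ez_e$, so that $g_e=w_e+s_e$ on $A$. We
first check that $s_e\ge0$, which is clear if $z_e=0$. A light edge has $s_e=0$.
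For a medium edge with $z_e>0$, multiplying \eqref{eq:margin} by $p_e$ gives
$s_e\ge(p_e-\tau)/2$. For a big edge, \eqref{eq:ratio} gives
$p_ex_e\ge x_e/2\ge\tau z_e$. Hence, by Lemma~\ref{lem:ST}(c) and the Load
constraint on $\bx$,
\[
\sum_{e\in A}g_e
\le\tau+\sum_{e\in\delta(u)}w_ez_e+\sum_{e\in\delta(u)}s_e
=\tau+\sum_{e\in\delta(u)}p_ex_e\le1+\tau .
\]
Every $e\in A$ has $z_e>0$ by Lemma~\ref{lem:ST}(a), so the bounds on $s_e$
already prove the light and medium cases. For a big edge, we use $p_e\le1$, then
\eqref{eq:margin}, and then $\tau\ge1/3$:
\[
g_e\ge p_e\bigl(x_e+\tau(1-z_e)\bigr)
\ge p_e\bigl(1-\tau+(3\tau-1)z_e\bigr)\ge(1-\tau)p_e. \qedhere
\]
\end{proof}

\begin{lemma}\label{lem:makespan}
The load $L=\sum_{e\in A}p_e$ of $u$ is at most $\frac54+\frac32\tau$.
\end{lemma}

\begin{proof}
We apply Lemma~\ref{lem:charge} in two ways.

\smallskip\noindent\textbf{Case 1:} $A$ has at most one medium edge. The
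difference $p_e-g_e$ is at most $0$ for a light edge, at most
$\frac14-\frac\tau2$ for a medium edge, and at most $\tau$ for a big edge. By
Lemma~\ref{lem:ST}(b) there is at most one big edge, so
\[
L\le(1+\tau)+\Bigl(\frac14-\frac\tau2\Bigr)+\tau=\frac54+\frac32\tau .
\]

\noindent\textbf{Case 2:} $A$ has at least two medium edges. The difference
$g_e-(1-\tau)p_e$ is nonnegative for light and big edges. For a medium edge it
is at least $\frac\tau2-(\frac12-\tau)p_e\ge\tau-\frac14>0$. Therefore
\[
(1-\tau)L\le(1+\tau)-2\Bigl(\tau-\frac14\Bigr)
=(1-\tau)\Bigl(\frac54+\frac32\tau\Bigr)-\frac{(3\tau-1)(1-2\tau)}{4},
\]
and the last fraction is nonnegative because $1/3\le\tau\le1/2$.
\end{proof}

\noindent\textbf{Orientation Cost:}
By Lemma~\ref{lem:ST} and \eqref{eq:ratio}, the cost of the orientation is at most
\begin{equation}\label{eq:cost}
c(\bz)\le\frac{c(\bx)}{2\tau}\le\frac{C(T)}{2\tau}.
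\end{equation}
It remains to choose $\tau$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Run Algorithm~\ref{alg:stretch} with $\tau=(1+2\gamma)/3\in[1/3,1/2]$. Each of
its steps takes polynomial time. By Lemma~\ref{lem:makespan} the makespan is at
most $\frac54+\frac32\tau=1.75+\gamma$, and by \eqref{eq:cost} the cost is at
most $\frac{3}{2+4\gamma}\,C(T)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:SY}]
For $0\le\gamma\le1/4$ we have
\[
\frac{3}{2+4\gamma}\le\frac{1}{2\gamma+0.5}\le2\le1+\frac1\gamma ,
\]
where $1/0$ is read as $\infty$. So Theorem~\ref{thm:main} gives both guarantees
when $\gamma$ is rational. If $\gamma$ is irrational then the first inequality is
strict, and we apply Theorem~\ref{thm:main} to a slightly smaller rational value.
\end{proof}

\end{document}
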